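\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\Xn}{X^{[n]}}
\newcommand{\vac}{|0\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fT}{\mathfrak T}
\newcommand{\mm}{\mathbf m}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title{A short proof of stability for the cohomology rings of
Hilbert schemes of points on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
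\maketitle

\begin{abstract}
We give a short proof of the theorem of Li, Qin and Wang that cup products of
Heisenberg monomials on the Hilbert scheme $\Xn$ of a projective surface obey
formulas independent of $X$ and $n$. One unitriangular change of basis of the
Fock space turns its free product into the cup product for all $n$ at once.
\end{abstract}

\section{Introduction}

Nakajima \cite{Nak} and Grojnowski \cite{Gro} identified the sum $\HH$ of the
cohomology groups of the Hilbert schemes $\Xn$ of a projective surface $X$ with
a Fock space, and Lehn \cite{Leh} computed the action of the boundary divisor on
it. Starting from Lehn's formulas, Li, Qin and Wang found ring generators for
$H^*(\Xn)$ \cite{LQW1,LQW2}. They then proved the stability theorem
\cite[Theorem~5.1]{LQW3}: a cup product of suitably normalized Heisenberg
monomials expands with coefficients independent of $X$ and $n$, and its leading
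term is the concatenation of the factors. This led them to the Hilbert ring
$\mathfrak H_X$, which they showed to be free super-commutative.

Their proof passes through nine lemmas and a structure theorem for products of
Chern characters. It also uses a formula from \cite{LQW1} for the $(k+1)$-fold
commutators of the $k$-th Chern character operator with Heisenberg operators.
Much more is now known about the Chern character operators, from the normally
ordered expansions of \cite{LQW4}, recently completed by Li and Shi \cite{LSh},
and from the Dunkl--Cherednik operators of Costello and Grojnowski \cite{CG}.
Each of these descriptions is a substantial computation in itself. Wang
\cite{Wa}, following Ivanov and Kerov \cite{IK}, gave an elementary proof of the
analogous stability for the orbifold cohomology of symmetric products. It
transfers to $\Xn$ when $K_X$ is numerically trivial, by way of the theorem of
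Lehn and Sorger \cite{LS}. General accounts of the subject are \cite{Wa,Qin}.

In this paper, we derive the full stability theorem, for every $X$, directly
from the Fock space description and Lehn's formulas. Let $\fp=\fa_{-1}(1_X)$.
The normalized class $A(n)\in H^*(\Xn)$ attached to $A\in\HH$ is the $n$-th
component of $e^{\fp}A$, so conjugation by $e^{\fp}$ removes $n$ from the
problem. The key point is that the conjugate of a Chern character operator is a
nonzero multiple of one creation operator, plus terms of lower weight
(Lemma~\ref{conj}). The conjugates therefore define a unitriangular map
$\Phi:\HH\to\HH$, and we obtain
\[
A(n)\cup B(n)=\Phi\bigl(\Phi^{-1}A\cdot\Phi^{-1}B\bigr)(n),
\]
where the dot is the free product of the Fock space. The stability theorem
(Theorem~\ref{main}) and the structure of $\mathfrak H_X$ (Theorem~\ref{ring})
are read off from this formula.

The saving comes from the recursion (\ref{rec}), which proves Lemma~\ref{conj}
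in a few lines and replaces the multi-commutator formula of \cite{LQW1}. Since
that lemma supplies all the bounds and leading terms, the independence of $X$
becomes a closure argument with no indices to track. We need no annihilation
operators, no normal ordering and no prior knowledge of ring generators. Nor do
we need the structure theorem for products of Chern characters
\cite[Theorem~4.1]{LQW3}. For completeness we reprove it at the end, with
sharper bounds (Theorem~\ref{chern}).

Several ingredients have appeared before. Lascoux and Thibon
\cite[Sect.~4]{LT} proved stability for the class algebras of symmetric groups
by removing the factor $e^{p_1}$ from a series computed with an explicit vertex
operator. Boissi\`ere \cite{Boi} moved $e^{\fp}$ across operators to obtain
universal formulas on Hilbert schemes. The plan of comparing Heisenberg
monomials triangularly with products of Chern characters is that of
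\cite{LQW2,LQW3}.

Sect.~\ref{sec_gen} lists the results that we assume. Sect.~\ref{sec_conj}
contains the two lemmas on which the proof rests. We prove the stability theorem
in Sect.~\ref{sec_stab} and treat the Hilbert ring in Sect.~\ref{sec_ring}.
Sect.~\ref{sec_chern}, on products of Chern characters, is a supplement which
is not used elsewhere.

\medskip\noindent
{\bf Conventions:} Cohomology is rational, and $|\alpha|$ is the degree of a
homogeneous class $\alpha$. Brackets are super-brackets, and permutations of
tensor factors carry the Koszul sign. Results of \cite{LQW3} are numbered as in
the version whose Sect.~5 is ``The stability''.

\section{Generalities}\label{sec_gen}

Fix a smooth complex projective surface $X$, with canonical class $K_X$ and
Euler class $e_X$. Put $H=H^*(X)$, and let
$\tau_{r*}:H\to H^*(X^r)=H^{\otimes r}$ be the pushforward along the diagonal.
Put $\HH_n=H^*(\Xn)$, $\HH=\bigoplus_{n\ge0}\HH_n$ and
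$\widehat\HH=\prod_{n\ge0}\HH_n$. Elements of $\HH_n$ have \emph{weight} $n$,
and $\vac=1\in\HH_0$. For $m\ge1$, the creation operator $\fa_{-m}(\alpha)$ of
\cite{Nak,Gro} is linear in $\alpha\in H$, has the parity of $\alpha$, and raises
the weight by $m$.

\begin{definition}
(i) For a possibly empty sequence $\mm=(m_1,\dots,m_r)$ of positive integers,
put $|\mm|=\sum m_i$ and define $P_\mm:H^{\otimes r}\to\HH_{|\mm|}$ by
\[
P_\mm(\alpha_1\otimes\dots\otimes\alpha_r)
=\fa_{-m_1}(\alpha_1)\cdots\fa_{-m_r}(\alpha_r)\vac .
\]

(ii) Put $\fp=\fa_{-1}(1_X)$. Let ${\bf 1}_{-j}=\fp^j/j!$ for $j\ge0$ and
${\bf 1}_{-j}=0$ for $j<0$. For $A\in\HH$, let $A(n)$ be the component of
$e^{\fp}A\in\widehat\HH$ in $\HH_n$. Thus $A(n)={\bf 1}_{-(n-N)}A$ if $A$ has
weight $N$.

(iii) Let $\mathcal Z_n\subset\Xn\times X$ be the universal subscheme, and let
$p_1,p_2$ be the projections of $\Xn\times X$. The class $G_k(\alpha,n)$ is the
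component of degree $|\alpha|+2k$ of
$p_{1*}\bigl(\mathrm{ch}(\mathcal O_{\mathcal Z_n})\,
p_2^*(\mathrm{td}(X)\alpha)\bigr)$. The operators $\fG_k(\alpha)$ and $\fd$ act
on $\HH_n$ by cup product with $G_k(\alpha,n)$ and
$c_1(p_{1*}\mathcal O_{\mathcal Z_n})$ respectively. We write
$\ff'=[\fd,\ff]$ and $\ff^{(k)}=(\mathrm{ad}\,\fd)^k\ff$.
\end{definition}

The operators $\fd$ and $\fG_k(\alpha)$ super-commute with one another, being
cup products. They kill $\vac$, since $\mathcal Z_0$ is empty.

\begin{theorem}\label{known}
Let $m,l\ge1$, $k\ge0$ and $\alpha,\beta\in H$.
\begin{enumerate}
\item[\rm(i)] The creation operators super-commute, and applying them to $\vac$
identifies the free super-commutative algebra on $\bigoplus_{m\ge1}H$ with
$\HH$. The unit of $H^*(\Xn)$ is ${\bf 1}_{-n}\vac$.
\item[\rm(ii)] $[\fa_{-m}'(\alpha),\fa_{-l}(\beta)]=-ml\,\fa_{-m-l}(\alpha\beta)$.
\item[\rm(iii)] $\fa_{-m}'(\alpha)\vac=
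\frac m2\sum_{i=1}^{m-1}P_{(i,m-i)}(\tau_{2*}\alpha)+\binom m2P_{(m)}(K_X\alpha)$.
\item[\rm(iv)] $[\fG_k(\alpha),\fa_{-1}(\beta)]
=\frac1{k!}\,\fa_{-1}^{(k)}(\alpha\beta)$.
\end{enumerate}
\end{theorem}

Part (i) is due to Nakajima and Grojnowski. Parts (ii) and (iii) are special
cases of Lehn's formulas \cite{Leh}; see \cite[Theorem~2.16]{LQW1}. Part (iv)
comes from the exact sequence relating the two universal families on the
incidence variety in $\Xn\times X^{[n+1]}$. It is \cite[Theorem~4.2]{Leh},
extended to arbitrary $\alpha$ in \cite{LQW1}. All four parts are also taken as
known in \cite{LQW3}.

We write $A\cdot B$ for the product on $\HH$ given by (i). It adds weights and
has unit $\vac$. The cup product on $\HH_n$ is written $\cup$.

\section{Conjugation and universal operators}\label{sec_conj}

In this section, we prove two lemmas about the operators
\[
\fT_m(\alpha)=(-1)^{m-1}m!\;e^{-\fp}\,\fG_{m-1}(\alpha)\,e^{\fp},
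\qquad m\ge1,\ \alpha\in H,
\]
which a priori act only on $\widehat\HH$. The first lemma accounts for the
independence of $n$, and the second for the independence of $X$.

If an operator $\ff$ preserves the weight, then
\[
e^{-\fp}\,\ff\,e^{\fp}=\sum_{j\ge0}\ff_j,\qquad\text{where}\quad
\ff_0=\ff,\quad j\,\ff_j=[\ff_{j-1},\fp],
\]
and $\ff_j$ raises the weight by $j$.

\begin{lemma}\label{conj}
We have $\fG_k(\alpha)_j=0$ for $j>k+1$, and
\[
\fG_k(\alpha)_{k+1}=\frac{(-1)^k}{(k+1)!}\,\fa_{-k-1}(\alpha).
\]
Hence $\fT_m(\alpha)$ preserves $\HH$, and $\fT_m(\alpha)-\fa_{-m}(\alpha)$
raises the weight by at most $m-1$.
\end{lemma}

\begin{proof}
We argue by induction on $k$. By Theorem~\ref{known}~(iv),
$\fG_0(\alpha)_1=\fa_{-1}(\alpha)$. This operator commutes with $\fp$, which
settles the case $k=0$.

Now put $\fg=\fG_k(\alpha)$ and $\fh=(k+1)\fG_{k+1}(\alpha)$. By the
commutativity of cup products and Theorem~\ref{known}~(iv),
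\begin{equation}\label{two}
0=[\fg,\fd],\qquad [\fh,\fp]=[\fg,\fp]'=[\fg,\fp'].
\end{equation}
By Theorem~\ref{known}~(ii), $\fd_2=\frac12[\fp',\fp]=-\frac12\fa_{-2}(1_X)$
commutes with $\fp$. Therefore
\[
e^{-\fp}\,\fd\,e^{\fp}=\fd+\fp'+\fd_2,\qquad
e^{-\fp}\,\fp'\,e^{\fp}=\fp'+2\fd_2 .
\]
Conjugate the two relations (\ref{two}), and take the parts which raise the
weight by $j\ge2$:
\begin{align*}
0&=[\fg_j,\fd]+[\fg_{j-1},\fp']+[\fg_{j-2},\fd_2],\\
j\,\fh_j&=[\fg_{j-1},\fp']+2[\fg_{j-2},\fd_2].
\end{align*}
Eliminating $[\fg_{j-2},\fd_2]$ gives
\begin{equation}\label{rec}
j\,\fh_j=[\fp',\fg_{j-1}]+2[\fd,\fg_j].
\end{equation}
By the induction hypothesis, the right side vanishes for $j>k+2$. For $j=k+2$
it is
\[
\frac{(-1)^k}{(k+1)!}\,[\fp',\fa_{-k-1}(\alpha)]
=\frac{(-1)^{k+1}}{k!}\,\fa_{-k-2}(\alpha),
\]
by Theorem~\ref{known}~(ii). Dividing by $(k+1)(k+2)$ completes the induction.
\end{proof}

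Next we say precisely what it means for a formula to be independent of $X$.

\begin{definition}\label{univ}
(i) A linear map $H^{\otimes r}\to H^{\otimes t}$ is \emph{universal} if it is
built from permutations of factors, the cup product $H^{\otimes2}\to H$, the map
$\tau_{2*}$, and the two maps $\Q\to H$ given by $1_X$ and $K_X$, using finitely
many compositions, tensor products and rational linear combinations. The
expression is required to be the same for all $X$.

(ii) A linear map $H^{\otimes r}\to\HH$ is \emph{universal} if it is a finite
sum $\sum_\mm P_\mm\circ u_\mm$, the same for all $X$, with each $u_\mm$
universal.

(iii) An operator $\ff(v)$ on $\HH$, depending linearly on $v\in H^{\otimes r}$
with $r\ge0$, is \emph{universal} if the map $v\otimes w\mapsto\ff(v)P_\mm(w)$
is universal for every $\mm$.
\end{definition}

For example, $\fa_{-m}(\alpha)$ is universal. The Euler class need not be listed
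in (i), as it is the image of $\tau_{2*}1_X$ under the cup product.

The maps in (i) are closed under composition and tensor product. So universal
operators are closed under linear combinations, products, brackets, and
substitution of a universal map into the argument. Moving $\ff(v)$ to the right
through a monomial, one factor at a time, gives the following test:
\begin{equation}\label{test}
\text{if $\ff(v)\vac$ and all $[\ff(v),\fa_{-m}(\beta)]$ are universal,
then so is $\ff(v)$.}
\end{equation}

\begin{lemma}\label{Tuniv}
The operators $\fd$, $\fG_k(\alpha)$ and $\fT_m(\alpha)$ are universal.
\end{lemma}

\begin{proof}
By (\ref{test}) and Theorem~\ref{known}~(ii) and (iii), each
$\fa_{-m}'(\alpha)$ is universal. By (\ref{test}) again, so is $\fd$.

Let $\fg=\fG_k(\alpha)$. Then $[\fg,\fa_{-1}(\beta)]$ is universal by
Theorem~\ref{known}~(iv), and hence so is $[\fg,\fp']=[\fg,\fp]'$. As in
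\cite{Leh,LQW1}, we pass to the higher creation operators by using
$[\fp',\fa_{-m}(\beta)]=-m\,\fa_{-m-1}(\beta)$ and the Jacobi identity:
\[
-m\,[\fg,\fa_{-m-1}(\beta)]
=[[\fg,\fp'],\fa_{-m}(\beta)]+[\fp',[\fg,\fa_{-m}(\beta)]].
\]
By induction on $m$, every $[\fg,\fa_{-m}(\beta)]$ is universal, and so is $\fg$
by (\ref{test}). Finally, by Lemma~\ref{conj},
$\fT_{k+1}(\alpha)=(-1)^k(k+1)!\sum_{j\le k+1}\fg_j$ is a fixed finite
combination of iterated brackets of $\fg$ with $\fp$.
\end{proof}

\section{The stability}\label{sec_stab}

In this section, we prove the main theorem. The operators $\fT_m(\alpha)$
super-commute, because the $\fG_k(\alpha)$ do. By Theorem~\ref{known}~(i), there
is therefore a well-defined linear map $\Phi:\HH\to\HH$ with
\[
\Phi\bigl(\fa_{-m_1}(\alpha_1)\cdots\fa_{-m_r}(\alpha_r)\vac\bigr)
=\fT_{m_1}(\alpha_1)\cdots\fT_{m_r}(\alpha_r)\vac .
\]
By Lemma~\ref{conj}, $\Id-\Phi$ strictly lowers the weight. So $\Phi$ is
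invertible, with
\begin{equation}\label{inv}
\Phi^{-1}=\sum_{j=0}^N(\Id-\Phi)^j\quad\text{on }\HH_N .
\end{equation}

\begin{theorem}\label{main}
For $1\le i\le s$, let $A_i=\prod_{j=1}^{k_i}\fa_{-n_{i,j}}(\alpha_{i,j})\vac$,
where $n_{i,j}\ge1$ and $\alpha_{i,j}\in H$. Put $N=\sum_{i,j}n_{i,j}$. There
are universal maps $u_\mm$, depending only on the integers $n_{i,j}$, such that
for every $X$, all $\alpha_{i,j}$ and every $n\ge0$,
\begin{align*}
A_1(n)\cup\dots\cup A_s(n)
={}&{\bf 1}_{-(n-N)}\prod_{i=1}^s\prod_{j=1}^{k_i}
\fa_{-n_{i,j}}(\alpha_{i,j})\vac\\
&+\sum_{|\mm|<N}{\bf 1}_{-(n-|\mm|)}\,
P_\mm\Bigl(u_\mm\bigl(\textstyle\bigotimes_{i,j}\alpha_{i,j}\bigr)\Bigr).
\end{align*}
Both sides equal $C(n)$, where $C=\Phi\bigl(\Phi^{-1}A_1\cdots\Phi^{-1}A_s\bigr)$.
\end{theorem}

\begin{proof}
We have $e^{\fp}\,\fT_m(\alpha)=(-1)^{m-1}m!\,\fG_{m-1}(\alpha)\,e^{\fp}$, and
the components of $e^{\fp}\vac$ are the units of the rings $H^*(\Xn)$. Hence the
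map $A\mapsto(\Phi A)(n)$ sends a monomial $\prod_i\fa_{-m_i}(\alpha_i)\vac$ to
the cup product of the classes $(-1)^{m_i-1}m_i!\,G_{m_i-1}(\alpha_i,n)$. It is
thus a ring homomorphism $(\HH,\cdot)\to(\HH_n,\cup)$. Applying it to
$\Phi^{-1}A_1\cdots\Phi^{-1}A_s$, we get
\[
C(n)=A_1(n)\cup\dots\cup A_s(n).
\]

The operator $\Phi$ is universal by Lemma~\ref{Tuniv}, and $\Phi^{-1}$ is
universal by (\ref{inv}). The product of $\HH$ only concatenates monomials. So
$C$ is a finite sum $\sum_\mm P_\mm(u_\mm(\bigotimes\alpha_{i,j}))$ with
universal $u_\mm$, and $n$ plays no part in its construction. Since $\Phi$ and
$\Phi^{-1}$ are the identity up to terms of lower weight, the terms with
$|\mm|\ge N$ add up to $A_1\cdots A_s$.
\end{proof}

Expanding each tensor $u_\mm(\bigotimes\alpha_{i,j})$ into K\"unneth components
$\gamma_1\otimes\dots\otimes\gamma_r$, as is done in \cite{LQW3}, gives
Theorem~5.1 of that paper in its original wording.

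\begin{remark}
The proof is effective. Since $\fG_1(1_X)=\fd$, we have
$\fT_2(1_X)=\fa_{-2}(1_X)-2\fp'-2\fd$. Thus $\Phi$ fixes $A=P_{(2)}(1_X)$, and
$A(n)\cup A(n)=C(n)$ with
\[
C=\fT_2(1_X)A=A\cdot A+4P_{(3)}(1_X)-2P_{(1,1)}(\tau_{2*}1_X)-2P_{(2)}(K_X).
\]
\end{remark}

\section{The Hilbert ring}\label{sec_ring}

In this section, we recover Lemma~6.1 and Theorems~6.1 and~6.2 of \cite{LQW3}.
Fix a homogeneous basis $S$ of $H$ containing $1_X$. The monomials in the
elements $\fa_{r,c}=\fa_{-r}(c)\vac$, for $r\ge1$ and $c\in S$, in which no odd
element is repeated, give a basis $\{\fa_\rho\}$ of $\HH$.

\begin{definition}
Let $\mathfrak H_X$ be the space $\HH$ with the product
$A*B=\Phi(\Phi^{-1}A\cdot\Phi^{-1}B)$.
\end{definition}

By construction, $\mathfrak H_X$ is associative and super-commutative, with unit
$\vac$. Part (ii) below says that it is the Hilbert ring as defined in
\cite{LQW3}.

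\begin{theorem}\label{ring}
\begin{enumerate}
\item[\rm(i)] For every $n$, the map $A\mapsto A(n)$ is a surjective ring
homomorphism $\mathfrak H_X\to H^*(\Xn)$, and $A\cup B=(A*B)(n)$ for
$A,B\in\HH_n$.
\item[\rm(ii)] The structure constants $d_{\rho\sigma}^\nu$ of $\mathfrak H_X$
in the basis $\{\fa_\rho\}$ give the only finite expansion
$\fa_\rho(n)\cup\fa_\sigma(n)=\sum_\nu d_{\rho\sigma}^\nu\,\fa_\nu(n)$ which
holds, with constant coefficients, for all large $n$.
\item[\rm(iii)] The ring $\mathfrak H_X$ is the tensor product of the polynomial
algebra on the even $\fa_{r,c}$ and the exterior algebra on the odd $\fa_{r,c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) This follows from Theorem~\ref{main}, since $A(n)=A$ for $A\in\HH_n$.

(ii) The difference of two such expansions is an element $A\in\HH$ with
$e^{\fp}A\in\HH$. Now $\HH$ is a free $\Q[\fp]$-module, and $e^x$ times a
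nonzero polynomial in $x$ is never a polynomial. So $A=0$.

(iii) As $(\HH,\cdot)$ is free super-commutative on the $\fa_{r,c}$, there is a
ring homomorphism $(\HH,\cdot)\to\mathfrak H_X$ fixing each of them. Since
$\Phi$ and $\Phi^{-1}$ are the identity up to terms of lower weight, so is this
homomorphism. Hence it is bijective.
\end{proof}

\section{Products of Chern characters}\label{sec_chern}

In this section, we prove a sharper form of \cite[Theorem~4.1]{LQW3}, using only
Theorem~\ref{known}. We follow Lehn's way of writing a multiplicative class as
the exponential of an operator \cite[Corollary~4.3]{Leh}. Formal algebras of
creation operators, and the exponential shape of such series, appear in the work
of Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN}, who use disjoint unions of
surfaces where we use a coproduct.

Fix $k_1,\dots,k_s\ge0$ and homogeneous $\alpha_1,\dots,\alpha_s\in H$. For
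$B\subset\{1,\dots,s\}$, put $k_B=\sum_{i\in B}k_i$ and
$\alpha_B=\prod_{i\in B}\alpha_i$, in increasing order. For a set partition
$\pi$ of $\{1,\dots,s\}$, with its blocks in a fixed order, let
$\mathrm{sign}(\alpha,\pi)$ be the Koszul sign of the rearrangement of
$\alpha_1\cdots\alpha_s$ into $\prod_{B\in\pi}\alpha_B$. Below, $\lambda$ denotes
a nonempty integer partition, with $\ell(\lambda)$ parts.

\begin{theorem}\label{chern}
For every $n\ge0$,
\[
G_{k_1}(\alpha_1,n)\cup\dots\cup G_{k_s}(\alpha_s,n)
=\sum_\pi\mathrm{sign}(\alpha,\pi)\Bigl(\prod_{B\in\pi}C_B\Bigr)(n).
\]
Here $C_B$ is a linear combination, with coefficients independent of $X$, $n$
and the $\alpha_i$, of the classes
$P_\lambda(\tau_{\ell(\lambda)*}(\epsilon\,\alpha_B))$ with
$\epsilon\in\{1_X,K_X,K_X^2,e_X\}$ and
\begin{equation}\label{deg}
|\lambda|+\ell(\lambda)+|\epsilon|/2=k_B+2 .
\end{equation}
\end{theorem}

\begin{proof}
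Adjoin super-commuting scalars $t_i$, of the parity of $\alpha_i$ and with
$t_i^2=0$. The classes $\beta_i=t_i\alpha_i$ are even. Put
$\mathfrak U=\prod_i(1+\fG_{k_i}(\beta_i))$. Conjugation by the $i$-th factor is
$1+\mathrm{ad}\,\fG_{k_i}(\beta_i)$, and it fixes $\fd$. So
Theorem~\ref{known}~(iv) gives
\begin{equation}\label{U}
\mathfrak U\,e^{\fp}\vac=e^{\mathfrak q}\vac,\qquad
\mathfrak q=\mathfrak U\,\fp\,\mathfrak U^{-1}
=\sum_{B\subset\{1,\dots,s\}}\frac{\fa_{-1}^{(k_B)}(\beta_B)}{\prod_{i\in B}k_i!}.
\end{equation}

We lift (\ref{U}) to an algebra which does not involve $X$. Let $V$ be the space
of symbols $\langle\lambda,\gamma\rangle$, of weight $|\lambda|$ and linear in
$\gamma\in\Q[K,e,x_1,\dots,x_s]/(x_1^2,\dots,x_s^2)$. Define an algebra
homomorphism $\ev$ on $\mathrm{Sym}\,V$ by
$\ev\langle\lambda,\gamma\rangle=P_\lambda(\tau_{\ell(\lambda)*}\gamma)$, where
$K,e,x_i$ are replaced by $K_X,e_X,\beta_i$. Let $D$ send a product of symbols to
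the sum of the results of all the following moves:
\begin{enumerate}
\item[(a)] choose a part $m$ of a factor $\langle\lambda,\gamma\rangle$ and
multiply $\gamma$ by $K$, with coefficient $\binom m2$;
\item[(b)] choose a part $m$ and $0<i<m$, and replace that part by $i,m-i$, with
coefficient $m/2$;
\item[(c)] replace an unordered pair of parts $m,l$ of one factor
$\langle\lambda,\gamma\rangle$ by $m+l$, and multiply $\gamma$ by $e$, with
coefficient $-ml$;
\item[(d)] choose an unordered pair of parts $m,l$ in two different factors
$\langle\lambda,\gamma\rangle$ and $\langle\mu,\delta\rangle$, fuse these
factors into $\langle\lambda\cup\mu,\gamma\delta\rangle$, and replace $m,l$ by
$m+l$, with coefficient $-ml$.
\end{enumerate}
Then $\ev\circ D=\fd\circ\ev$. Indeed, by Theorem~\ref{known}~(ii) and (iii),
$\fd$ acts on $P_\mm(w)$, with the above coefficients, in three ways. It
multiplies $w\in H^*(X^r)$ by $K_X$ in one coordinate, pushes $w$ forward by
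doubling one coordinate, or restricts $w$ to the locus where two coordinates
agree. Let $w$ be an external product of pushforwards from small diagonals. The
first two operations give (a) and (b). The third gives (c), by the
self-intersection formula, if the two coordinates belong to the same diagonal.
Otherwise the intersection is transversal and gives (d). Consequently
$e^{\mathfrak q}\vac=\ev(Z)$, where
\[
Z=e^{Q}1,\qquad
Q=\sum_B\frac{(\mathrm{ad}\,D)^{k_B}\langle(1),x_B\rangle}{\prod_{i\in B}k_i!}.
\]
Here symbols act by multiplication, and $Z$ lies in the completion of
$\mathrm{Sym}\,V$ by weight.

Let $\Delta$ be the coproduct on $\mathrm{Sym}\,V$ which distributes the factors
of a monomial between two sides in all possible ways. Each move consumes one or
two factors and produces exactly one. So making a move and then distributing is
the same as distributing and then making a move on one side. In other words, $D$
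is a coderivation: $\Delta D=(D\otimes1+1\otimes D)\Delta$. Multiplication by a
symbol is also a coderivation, and coderivations are closed under brackets.
Hence $Q$ is a coderivation, and $\Delta Z=Z\otimes Z$. Thus $\log Z$ is
primitive, which in characteristic zero means that it is a linear combination of
single symbols.

Give $\langle\lambda,K^be^cx_B\rangle$ the degree
$|\lambda|+\ell(\lambda)+b+2c-k_B-2$, and extend this multiplicatively to a
grading of $\mathrm{Sym}\,V$. Each move raises the degree by one, and
$\langle(1),x_B\rangle$ has degree $-k_B$. So $Q$ preserves the degree, and only
the finitely many symbols of degree zero occur in $\log Z$. The only one with
$B=\emptyset$ is $\langle(1),1\rangle$. Its coefficient is $1$, since the part of
$\log Z$ of weight one is $Q1$. Moreover $K_X^be_X^c=0$ when $b+2c>2$. Therefore
\[
\mathfrak U\,e^{\fp}\vac
=e^{\fp}\exp\Bigl(\sum_{B\ne\emptyset}\widetilde C_B\Bigr),
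\]
where $\widetilde C_B$ has the form asserted for $C_B$, with $\beta_B$ in place
of $\alpha_B$. Now compare the coefficients of $t_s\cdots t_1$ in weight $n$. On
the right, the contributing products are indexed by the set partitions $\pi$,
and reordering the $t_i$ produces $\mathrm{sign}(\alpha,\pi)$.
\end{proof}

By (\ref{deg}), both $|\lambda|$ and $\ell(\lambda)+|\epsilon|/2$ are at most
$k_B+1$. This implies the inequalities of \cite[Theorem~4.1]{LQW3}, and the
degree relation stated there is the sum of (\ref{deg}) over the blocks of $\pi$.

\end{document}
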